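\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{ruleenv}{Rule}
\newcommand{\GOP}{\textsc{Geometric 1-Planarity}}
\newcommand{\bigO}{\mathcal{O}}

\begin{document}

\title{Geometric 1-Planarity by Treedepth:\\ A Short Proof with a Single Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Geometric 1-Planarity by Treedepth}
\institute{}
\maketitle

\begin{abstract}
Firbas recently showed that deciding whether a graph has a straight-line
drawing with at most one crossing per edge is fixed-parameter tractable in the
treedepth~$d$, with a fourfold exponential dependence on~$d$.
We give a short proof that uses one reduction rule and no decomposition into
blocks. Apart from Thomassen's straightening theorem, it rests on one
observation: many short paths between two vertices form nested cycles, and no
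component attached at these vertices can reach across all of them.
The same argument lowers the running time to
$2^{2^{\bigO(d^2)}}\cdot n^{\bigO(1)}$.

\keywords{geometric 1-planarity \and treedepth \and parameterized complexity}
\end{abstract}

\section{Introduction}

The problem \textsc{1-Planarity} asks whether a given graph can be drawn in the
plane with at most one crossing on each edge. In \GOP{}, the edges must also be
straight segments. Both problems are NP-complete~\cite{GB,HELP,Schaefer}.
Bannister, Cabello, and Eppstein~\cite{BCE} gave an algorithm for the first that
runs in time $2^{2^{\bigO(d^2)}}\cdot n$ on graphs with $n$ vertices and
treedepth~$d$.

The geometric problem is more delicate. By a theorem of
Thomassen~\cite{Thomassen}, a 1-planar drawing can be straightened exactly when
it avoids two small configurations, called $B$ and~$W$. Their presence depends
on which region is unbounded, so the parts into which a small separator cuts the
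graph cannot be drawn independently. Firbas~\cite[Theorem~1]{Firbas} overcame
this obstacle and solved \GOP{} in time
\[
  2^{2^{2^{2^{\bigO(d)}}}}\cdot n^{\bigO(1)} .
\]
His algorithm has three reduction rules and two phases, one inside the blocks
and one on the block--cut tree. Its analysis takes eleven lemmas.

In related work, Cabello et al.~\cite{CDFHW} split geometric instances along
small separators when the types of crossings are restricted. Depian et
al.~\cite{DGGGW} recently proved that all problems in Strict NP are
fixed-parameter tractable in the treedepth. Their proof gives no closed-form
bound on the parameter dependence, so it does not yield the running time above.

\subsection{Contributions}

We reprove Firbas's treedepth theorem, with two exponentials in place of four.
(His kernels for the feedback edge number and his hardness results are not
treated here.)

\begin{theorem}\label{thm:main}
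On graphs with $n$ vertices and treedepth at most $d$, \GOP{} is solvable in
time $2^{2^{\bigO(d^2)}}\cdot n^{\bigO(1)}$.
\end{theorem}

Suppose that many components are attached to the same vertex set~$S$. We show
that in a yes-instance three things hold: $|S|\le 2$, one of the components can
be drawn with $S$ on its outer region, and the whole graph can be drawn with $S$
on a common region. That component can then be deleted, because it can always be
glued back in.

The earlier proof obtains these three facts separately: from crossings between
claws, from crossings between ``lassos'', and by citing~\cite{BCE}. For
$|S|\ge2$, we read all three off one family of nested cycles, and the case
$|S|=1$ takes a few lines. The number of components we need depends only on $d$,
and not on their sizes. This removes the two recurrences of~\cite{Firbas} and
accounts for the better running time. The argument also replaces the cited step
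of~\cite{BCE}, which needs a correction (Remark~\ref{rem:ring}).

Several ingredients are not new. Grouping the subtrees of a treedepth
decomposition by their neighborhoods comes from~\cite{BCE}. The idea of deleting
components that can be drawn with their attachments outside is due to Firbas, as
is the description of $B$ and $W$ by left and right
crossings~\cite[Lemma~3]{Firbas}. Our gluing lemma is a variant of his Lemmas~4
and~8; inserting one component at a time shortens its proof. Insulating part of
a drawing by nested cycles is familiar from the irrelevant vertex
technique~\cite{RS}. We use no lemma of~\cite{BCE} or~\cite{Firbas} without
proof.

\section{Preliminaries}

\paragraph{Graphs and treedepth.}
Graphs are finite and simple, and we identify a component with its vertex set.
Let $S\subseteq V(G)$ and let $C$ be a component of $G-S$. The \emph{piece}
$G_C$ has vertex set $C\cup S$ and contains the edges with at least one end
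in~$C$. We call $C$ \emph{full} if every vertex of $S$ has a neighbor in~$C$.

A connected graph $G$ has \emph{treedepth} at most $d$ if there is a rooted tree
on $V(G)$, with at most $d$ vertices on each root--leaf path, such that every
edge of $G$ joins a vertex to one of its ancestors. The treedepth of an
arbitrary graph is the maximum over its components. We use three standard
facts~\cite{NO}. Treedepth does not increase when passing to a subgraph. Every
path in $G$ has fewer than $2^d$ vertices. The tree can be chosen so that each
vertex, together with its descendants, induces a connected subgraph of~$G$.

\paragraph{Embeddings.}
An \emph{embedding} draws vertices as distinct points and edges as simple
polygonal arcs that meet only in common ends and proper crossings. It is
\emph{1-planar} if each edge has at most one crossing and adjacent edges do not
cross. Turning the crossings into vertices gives its \emph{planarization}, in
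which a crossed edge becomes two \emph{half-edges}. The faces of the
planarization are the \emph{regions}, and the unbounded one is the \emph{outer}
region. A vertex set lies \emph{on} a region if it is contained in its boundary.
A graph is \emph{geometric 1-planar} if it has a 1-planar embedding with
straight edges.

Finitely many arcs from $a$ to $b$ that are disjoint apart from their ends have
a natural order \emph{from left to right}. If $\sigma$ precedes $\tau$, then the
inside of the closed curve $\sigma\cup\tau$ lies on the right side of $\sigma$
and on the left side of $\tau$, and it contains exactly the arcs that come
between them.

\paragraph{Links and their orientation.}
Let $a,b$ be distinct vertices in a 1-planar embedding. An \emph{$ab$-link} is
either the edge $ab$, or the arc formed by the half-edges $ac$ and $cb$, where
$c$ is a crossing of two edges $aa'$ and $bb'$. In the second case, $a'$ and
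$b'$ are the \emph{tips} of the link. The half-edges $ca'$ and $cb'$ leave the
link on the same side, and we say that the link, traversed from $a$ to $b$,
\emph{points left} or \emph{points right} accordingly. The edge $ab$ has no tips
and points in neither direction.

Half-edges are not crossed, so distinct $ab$-links meet only in $a$ and~$b$.
Two $ab$-links \emph{conflict} if the closed curve they form encloses all their
tips. This is Thomassen's $B$-configuration if one of them is an edge, and his
$W$-configuration otherwise. Since the half-edges leading to the tips do not
meet the closed curve again, we have for $ab$-links $\sigma$ to the left
of~$\tau$:
\begin{equation}\label{eq:conflict}
  \text{$\sigma$ and $\tau$ do not conflict}
  \iff
  \text{$\sigma$ points left or $\tau$ points right.}
\end{equation}
We call a 1-planar embedding \emph{good} if no two links with the same ends
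conflict. The restriction of a good embedding to a subgraph is good.

\begin{theorem}[Thomassen~\cite{Thomassen}; see also~\cite{HELP}]
\label{thm:thomassen}
Every 1-planar embedding with straight edges is good, and every graph with a
good embedding is geometric 1-planar.
\end{theorem}

\begin{definition}
A component $C$ of $G-S$ is \emph{outer} if its piece $G_C$ has a good embedding
with $S$ on the outer region.
\end{definition}

\section{Fixed-Parameter Tractability via a Single Rule}

We first show that outer components can be glued into an embedding
(Section~\ref{sec:glue}). We then analyze sets with many full components
(Section~\ref{sec:many}). The rule and the proof of Theorem~\ref{thm:main}
follow in Section~\ref{sec:rule}. Throughout, $d\ge1$ and
\[
  L=2^d,\qquad K=4L^2 .
\]

\subsection{Gluing an Outer Component}\label{sec:glue}

\begin{lemma}\label{lem:glue}
Let $|S|\in\{1,2\}$ and let $C$ be an outer component of $G-S$. If $G-C$ has a
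good embedding with $S$ on one region, then so does~$G$.
\end{lemma}

\begin{proof}
If $|S|=1$, temporarily add an isolated vertex to $G$ and to $S$, and draw it in
the relevant region of each of the two given embeddings. So let $S=\{a,b\}$.

Thickening an arc from $a$ to $b$ in their common region gives a closed disk
$\Delta$ that meets the embedding of $G-C$ only in the boundary points $a,b$. As
$a,b$ lie on the outer region of the embedding of $G_C$, that embedding is
contained in a closed disk whose boundary it meets only in $a,b$. Map this disk
homeomorphically onto $\Delta$, matching up the copies of $a$ and of~$b$. We are
free to preserve or to reverse orientation.

Either choice gives a 1-planar embedding of $G$, and the boundary of $\Delta$
shows that $a,b$ lie on one region. The parts $G_C$ and $G-C$ are both good and
do not cross each other. Hence a conflict must involve one link from each part,
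and both must be $ab$-links. Call such a pair of links \emph{mixed}.

All $ab$-links of $G_C$ point in the same direction. Indeed, $G_C$ does not
contain the edge $ab$, so each of these links has tips, and they belong to~$C$.
The link cuts $\Delta$ in two. The drawing of $G[C]$ is connected and avoids the
link, so it lies in the part to which the link points. If two links pointed in
opposite directions, then $C$ would lie between them, and they would conflict.

By choosing the orientation, we can make this common direction left or right.
Each $ab$-link of $G-C$ lies to the left or to the right of~$\Delta$. If all
those to the left point left, choose left. Then the left member of every mixed
pair points left. Otherwise, \eqref{eq:conflict} forces all links to the right
of $\Delta$ to point right, and we choose right. Then the right member of every
mixed pair points right. In both cases the embedding is good
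by~\eqref{eq:conflict}.
\qed
\end{proof}

\subsection{Sets with Many Full Components}\label{sec:many}

\begin{lemma}\label{lem:many}
Let $G$ be geometric 1-planar with treedepth at most $d$, let
$\emptyset\ne S\subseteq V(G)$, and let $C_1,\dots,C_K$ be distinct full
components of $G-S$. Then
\begin{enumerate}
\item[(i)] $|S|\le2$,
\item[(ii)] one of $C_1,\dots,C_K$ is outer, and
\item[(iii)] $G$ has a good embedding with $S$ on one region.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a 1-planar embedding of $G$ with straight edges; it is good. Every path of
$G$ has at most $L-1$ vertices, and hence at most $L-2$ crossings.

\smallskip\noindent\emph{One vertex.}
If $S=\{a\}$, only (ii) needs proof. Let $x$ be a vertex of
$C_1\cup\dots\cup C_K$ at maximum Euclidean distance from $a$, and let $P$ be a
path from $a$ to $x$ in the piece containing~$x$. One of the other $K-1>L-2$
pieces does not cross~$P$. Following $P$ and then the ray from $x$ directly away
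from $a$, we travel from $a$ to infinity without meeting that piece again. So
$a$ lies on its outer region.

\smallskip\noindent\emph{Nested cycles.}
Now let $a,b\in S$ be distinct. For each $i$, choose a path from $a$ to $b$
whose interior is nonempty and lies in~$C_i$. If one of these paths crosses the
edge $ab$, discard it. Then repeatedly select a remaining path and discard the
at most $L-2$ others that cross it. As $(K-1)/(L-1)\ge4L+1$, we can select
$4L+1$ paths, no two of which cross.

Each selected path contains a path from $a$ to $b$ of the planarization (a
self-crossing is cut short). These paths are disjoint apart from their ends.
Name them $\alpha_{-2L},\dots,\alpha_0,\dots,\alpha_{2L}$ from left to right,
and let
\[
  Z_j=\alpha_{-j}\cup\alpha_j \qquad (1\le j\le 2L).
\]
The cycles $Z_1,\dots,Z_{2L}$ are nested around $\alpha_0$, and any two of them
share only $a$ and~$b$.

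For a component $D$ of $G-\{a,b\}$, let $X_D$ be the drawing of its piece with
the points $a$ and $b$ removed. This is a connected set. Call $D$
\emph{central} if $X_D$ meets~$\alpha_0$. We claim:
\begin{equation}\label{eq:central}
  \text{if $D$ is central, then $X_D$ lies strictly inside $Z_{2L}$.}
\end{equation}
Otherwise $X_D$ meets both $\alpha_0$ and $Z_{2L}$, and it does so in vertices
of the planarization. Join two such vertices by following a path of $G[D]$,
extended by at most one half-edge at each end. This walk in the planarization
avoids $a$ and $b$, and it has at most $(L-1)+(L-2)+2<2L$ vertices. But it leads
from $\alpha_0$ to $Z_{2L}$, so it has a vertex on each of $Z_1,\dots,Z_{2L}$.
These $2L$ vertices are distinct, a contradiction.

\smallskip\noindent\emph{The three conclusions.}
If $S$ had a third vertex, it would connect all $C_i$ into one component $D$ of
$G-\{a,b\}$. Then $X_D$ would meet both $\alpha_0$ and $\alpha_{2L}$, contrary
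to~\eqref{eq:central}. Thus $S=\{a,b\}$, which proves~(i).

The outside of $Z_{2L}$ has $a$ and $b$ on its boundary, so
by~\eqref{eq:central} every central component is outer. The component $C_i$ that
gave rise to $\alpha_0$ is central, which proves~(ii).

Finally, delete all central components. What remains, including the edge $ab$ if
present, meets $\alpha_0$ only in its ends. So it has a good embedding with $S$
on one region. Restoring the central components one at a time by
Lemma~\ref{lem:glue} proves~(iii).
\qed
\end{proof}

\begin{remark}\label{rem:ring}
The redrawing in (iii) cannot be omitted. Lemma~2 of~\cite{Firbas} relies on an
assertion from the proof of~\cite[Lemma~6]{BCE}: with more than $2^d$ full
components, $a$ and $b$ share a region in \emph{every} 1-planar embedding,
because a cycle separating them would be short. However, a separating cycle of
the planarization can turn at crossings and need not be short.

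For example, draw $K_{2,k}$ with straight edges and no crossings, where $a,b$
have degree~$k$. Surround $a$ by a small convex $3k$-gon in which every third
side crosses an edge at~$a$. Break the polygon into $k$ three-edge paths, each
with a crossed side in the middle. Prolong the end edges slightly, so that
consecutive paths cross, and join an inner vertex of each path to~$a$. This
embedding is 1-planar and the treedepth is at most $5$ for every $k$, yet $a$
and $b$ share no region. What is needed is only that \emph{some} embedding has
a common region, and (iii) provides this with a larger threshold.
\end{remark}

\subsection{Bounding the Size of the Graph}\label{sec:rule}

Let $M=2^dK$ and $N=M^d=2^{d(3d+2)}$.

\begin{ruleenv}\label{rule}
Let $S$ be a set of one or two vertices such that $G-S$ has more than $K$ full
components. If one of them is outer and has at most $N$ vertices, delete it.
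\end{ruleenv}

The rule keeps a connected graph connected, since another full component remains
to join the vertices of~$S$.

\begin{lemma}\label{lem:rule}
Let $G$ be connected with treedepth at most~$d$. Then Rule~\ref{rule} is safe,
that is, it does not change whether $G$ is geometric 1-planar. If $G$ is
geometric 1-planar and the rule does not apply, then $G$ has at most $N$
vertices.
\end{lemma}

\begin{proof}
Suppose the rule deletes~$C$. If $G$ is geometric 1-planar, so is $G-C$.
Conversely, let $G-C$ be geometric 1-planar. At least $K$ full components remain
at $S$, so by Lemma~\ref{lem:many}(iii), $G-C$ has a good embedding with $S$ on
one region. By Lemma~\ref{lem:glue} and Theorem~\ref{thm:thomassen}, $G$ is
geometric 1-planar.

For the second statement, take a tree that witnesses treedepth at most $d$ and
whose subtrees induce connected subgraphs. If no vertex has more than $M$
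children, then $G$ has at most $1+M+\dots+M^{d-1}\le N$ vertices. Otherwise, let
$v$ be a lowest vertex with more than $M$ children. By the same count, the
subtree of each child of $v$ has at most $N$ vertices. Such a subtree is a full
component of $G-S$, where $S$ is its set of outside neighbors. The set $S$ is
nonempty and lies on the tree path from the root to $v$, which leaves at most
$2^d$ possibilities. Hence more than $K$ of these subtrees have the same~$S$. By
Lemma~\ref{lem:many}(i) and~(ii), $|S|\le2$ and one of them is outer. So the
rule applies, a contradiction.
\qed
\end{proof}

\medskip\noindent\textbf{Theorem~\ref{thm:main}.}
\emph{On graphs with $n$ vertices and treedepth at most $d$, \GOP{} is solvable
in time $2^{2^{\bigO(d^2)}}\cdot n^{\bigO(1)}$.}

\begin{proof}
If $d$ is not supplied, the treedepth can be computed in time
$2^{\bigO(d^2)}\cdot n^{\bigO(1)}$~\cite{RRSS}. Components can be drawn side by
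side, so assume that the input graph is connected. Apply Rule~\ref{rule} as long
as possible. If more than $N$ vertices remain, reject. Otherwise, accept if and
only if the remaining graph has a good embedding. This is correct by
Lemma~\ref{lem:rule} and Theorem~\ref{thm:thomassen}.

The rule is applied at most $n$ times, and each search for an application
examines $\bigO(n^2)$ sets $S$ with at most $n$ components each. Every test for
being outer, as well as the final test, concerns a connected graph with at most
$N+2$ vertices. For such a graph, we try all choices of the crossing pairs, of
the cyclic orders at the vertices of the planarization, and of the outer region.
There are $2^{N^{\bigO(1)}}$ choices. For each, we check in time polynomial in
$N$ whether it describes a good embedding and, where required, whether $S$ lies
on the outer region. Since $N=2^{\bigO(d^2)}$, the time bound follows.
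\qed
\end{proof}

\section{Conclusion}

One deletion rule suffices to decide \GOP{} on graphs of bounded treedepth, and
its dependence on $d$ has the same form as the bound known for
\textsc{1-Planarity}~\cite{BCE}. Can this dependence be made single-exponential
for either problem?

Firbas~\cite{Firbas} asks for a uniform fixed-parameter algorithm when $k$
crossings per straight edge are allowed and the parameter is $d+k$. The nested
cycles need only a bound on the number of crossings per edge, whereas the gluing
step depends on Thomassen's theorem. Is there a substitute for
Lemma~\ref{lem:glue} when $k\ge2$?

\end{document}
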